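\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{\Large\textbf{Curvature need not bind:\\ a dichotomy for soft quantum layers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study three-dimensional Schr\"odinger operators whose potential is a function of the signed distance to a surface with integrable Gauss curvature and diverging cut radii. We prove that the value of the total Gauss curvature forces bound states if, and only if, it is not one of the numbers $0,-4\pi,-8\pi,\dots$ Away from these values, every attractive profile has infinitely many discrete eigenvalues, and no symmetry or decay rate is needed. At each exceptional value there is a smooth non-planar layer with empty discrete spectrum, contrary to the expectation drawn from hard-wall layers. We also determine which locally deformed planes bind all shallow profiles, and near which threshold profiles all locally deformed planes bind.
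\end{abstract}

%---------------------%
\section{Introduction}
%---------------------%

A quantum particle held near an unbounded surface $\Sigma\subset\Real^3$ can be trapped by the shape of the surface alone. For \emph{hard-wall} layers, described by the Dirichlet Laplacian in
$$
  \Omega_a:=\{x\in\Real^3:\ \dist(x,\Sigma)<a\}\,,
$$
this was discovered by Duclos, Exner and Krej\v{c}i\v{r}\'ik~\cite{DEK}. Carron, Exner and Krej\v{c}i\v{r}\'ik~\cite{CEK} proved that a bound state exists whenever $\Sigma$ is asymptotically planar, is not a plane, and has non-positive total Gauss curvature. Further sufficient conditions are given in~\cite{LL,LR}. For \emph{leaky} layers, where the walls are replaced by an attractive $\delta$-interaction on~$\Sigma$, bound states were found for strong coupling in~\cite{EK} and for small deformations of a plane in~\cite{EKL}.

This paper concerns \emph{soft} layers, with the Hamiltonian
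\begin{equation}\label{H}
  H:=-\Delta+W(d(x)) \qquad\mbox{in}\qquad L^2(\Real^3)\,,
\end{equation}
where $d$ is the signed distance to~$\Sigma$. The analogous model for planar curves is known to bind in many situations \cite{E20,KKK,EV}. For surfaces, the expectation that a non-trivial geometry produces bound states is recorded in~\cite{E22}. Apart from the adiabatic regime of deep narrow wells~\cite{WT}, it has been confirmed for two classes of surfaces, and in both the discrete spectrum is infinite. Egger, Kerner and Pankrashkin~\cite{EKP} treated cones. Krej\v{c}i\v{r}\'ik and K\v{r}\'i\v{z}~\cite{KK} treated compact perturbations of surfaces of revolution with positive total Gauss curvature, assuming an explicit cut-locus near infinity and a power-like decay of one principal curvature. Here we show that the general expectation is false, and we find exactly the values of the total Gauss curvature that guarantee binding.

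We work in the general setting of~\cite{KK}. The surface $\Sigma$ is smooth, connected, non-compact, without boundary, and closed as a subset of~$\Real^3$. We denote by $n$ its unit normal, pointing to the side where $d>0$, by $k_1,k_2$ its principal curvatures, and by $K$ and $M$ its Gauss and mean curvatures. Put $\Phi(p,t):=p+t\,n(p)$. The half-width $a>0$ is always \emph{admissible}:
\begin{equation}\label{A.width}
  \fbox{$a\max\{\|k_1\|_\infty,\|k_2\|_\infty\}<1$ \quad and \quad $\Phi$ is injective on $\Sigma\times(-a,a)$.}
\end{equation}
The \emph{cut radii} are $c_\pm(p):=\sup\{t\geq0:\dist(\Phi(p,\pm t),\Sigma)=t\}$. We assume
\begin{equation}\label{A.surface}
  \fbox{$K\in L^1(\Sigma)$ \quad and \quad $c_\pm(p)\to\infty$ as $|p|\to\infty$,}
\end{equation}
and write $\cK:=\int_\Sigma K$. A \emph{profile} is a real function $W\in L^\infty(\Real)$ vanishing outside $(-a,a)$. As in~\cite{KK}, it may change sign. It is \emph{attractive} if the operator $T:=-\partial_t^2+W$ in $L^2(\Real)$ satisfies
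\begin{equation}\label{A.attractive}
  \fbox{$E_1:=\inf\sigma(T)<0$.}
\end{equation}
This holds, for example, when $\int W<0$. Under \eqref{A.width}--\eqref{A.attractive} one has $\inf\sigma_\mathrm{ess}(H)\geq E_1$ by \cite[Thm.~2]{KK}. We say that the layer \emph{binds} if $H$ has an eigenvalue below~$E_1$.

The central result is the following dichotomy.

\begin{Theorem}\label{T.main}
\emph{(i)} Assume \eqref{A.width} and \eqref{A.surface}. If
$$
  \cK\notin\{0,-4\pi,-8\pi,\dots\}\,,
$$
then for every attractive profile $H$ has infinitely many discrete eigenvalues below~$E_1$.

\emph{(ii)} For every integer $g\geq0$ there are a non-planar surface with $\cK=-4\pi g$ and a half-width satisfying \eqref{A.width} and \eqref{A.surface}, and a smooth profile with $\int W<0$, such that
$$
  \sigma(H)=\sigma_\mathrm{ess}(H)=[E_1,\infty)\,.
$$
Moreover, $H-E_1\geq c\,\chi_B$ for a cube $B$ and a constant $c>0$.
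\end{Theorem}

Part~(i) covers all surfaces with $\cK>0$, and it contains the existence theorem of~\cite{KK} for bounded potentials. Part~(ii) shows that the theorem of~\cite{CEK} has no soft counterpart. A Hardy inequality for soft guides was recently obtained from twisting~\cite{ES}. Here it comes from bending.

The surfaces in~(ii) are \emph{locally deformed planes}: they coincide with $\{x_3=0\}$ outside a compact set. Such a surface satisfies~\eqref{A.surface}, and $\cK=-4\pi g$ where $g$ is its genus. Put $\cM:=\int_\Sigma M$. Call an attractive profile \emph{shallow} if $|E_1|$ is small. The next result shows that failure of binding is common.

\begin{Theorem}\label{T.surfaces}
Let $\Sigma$ be a non-planar locally deformed plane and let $a$ be admissible.

\emph{(i)} All sufficiently shallow profiles bind if, and only if, $\cK=\cM=0$.

\emph{(ii)} All sufficiently shallow even profiles bind if, and only if, $\cK=0$.
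\end{Theorem}

For the graph of a smooth compactly supported radial function $f$, with the upward normal, an integration by parts gives
\begin{equation}\label{bump}
  \cM=\pi\int_0^\infty\big(f'(r)-\arctan f'(r)\big)\,\der r\,.
\end{equation}
Hence every monotone radial bump, however low, carries a layer without bound states. So does every locally deformed plane with a handle, and there the potential can be taken to depend on the unsigned distance only.

One may instead fix the profile and vary the surface. A profile is attractive exactly when the lowest Neumann eigenvalue of $-\partial_t^2+W$ on $(-a,a)$ is negative. We call $W_0$ \emph{critical} if this eigenvalue is zero, so the critical profiles form the boundary of the set of attractive ones. Let $\xi_0>0$ be the corresponding eigenfunction, normalised by $\xi_0(-a)=1$, and set
$$
  \mu:=\int_{-a}^a(\xi_0^2-1)\,\der t\,.
$$

\begin{Theorem}\label{T.profiles}
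Let $W_0\neq0$ be critical, and consider the non-planar locally deformed planes for which $a$ is admissible.

\emph{(i)} If $\xi_0(a)=1$ and $\mu\geq0$, then on each of them all attractive profiles sufficiently close to $W_0$ in $L^\infty$ bind.

\emph{(ii)} In every other case there is one of them on which no attractive profile sufficiently close to $W_0$ binds. If $\xi_0(a)\neq1$, it can be chosen to be a simply connected surface of revolution.
\end{Theorem}

For example, let $\int W>0$ and let $W$ be negative on a set of positive measure. Then $\lambda W$ becomes attractive at a critical coupling $\lambda_c>0$, and Theorem~\ref{T.profiles} describes the couplings just above~$\lambda_c$. For one barrier next to one well, $\xi_0$ is monotone and case~(ii) occurs. For a symmetric pair of wells around a barrier, $\xi_0\leq1$ and case~(ii) occurs again. For a well between a symmetric pair of barriers, $\xi_0\geq1$ and we are in case~(i).

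All our non-binding profiles contain a barrier, although it can be arbitrarily weak compared with the well (Remark~\ref{R.barrier}). We do not decide whether a profile $W\leq0$ can fail to bind at the exceptional values of~$\cK$.

Several ingredients have precedents. Our weak-coupling criterion is a version of Simon's rule that the sign of the mean of a weak two-dimensional potential decides binding~\cite{Simon}. A curvature term in the thin limit of a resonant profile was found for planar curves by Golovaty~\cite{Golovaty}. The trial function in Theorem~\ref{T.main}(i) is deformed linearly in the mean curvature, as in \cite{DEK,CEK,KK}. The scheme of that proof follows Fischer-Colbrie's passage from finite index to finite total curvature~\cite{FC}, and its last step is a variant of White's quantisation theorem~\cite{White}. Two further steps remove all need to know the cut-locus. We modify a positive solution so that distant sheets of the surface can be ignored. We then continue the normal rays along a smoothed normal field, which is allowed to cross the cut-locus.

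Section~\ref{S.parallel} introduces the coordinates and the smoothed normal. Section~\ref{S.local} reduces the problem for locally deformed planes to a bounded domain and constructs the surfaces we need. The theorems are proved in Section~\ref{S.proofs}.

%-----------------------------%
\section{Parallel coordinates and a smoothed normal}\label{S.parallel}
%-----------------------------%

Let $L:=-\der n$, so that $K=\det L$ and $M=\frac12\tr L$. On the set $-c_-(p)<t<c_+(p)$ the map $\Phi$ is a diffeomorphism onto its image and $d\circ\Phi=t$. Its differential is $(I-tL)\oplus1$, and the volume element is $J\,\der\Sigma\,\der t$ with
$$
  J(p,t):=1-2M(p)\,t+K(p)\,t^2\,.
$$
A prime denotes $\partial_t$, so $\Delta d=J'/J$. We have $c_\pm\geq a$ and $|k_i|\leq1/\min\{c_+,c_-\}$. In particular, $L$ vanishes at infinity. Comparing with the volume of the layer, we see that every ball of radius $r\geq1$ meets $\Sigma$ in area at most $Cr^3$. Hence
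\begin{equation}\label{growth}
  \int_\Sigma(1+|p|)^{-4}\,\der\Sigma<\infty\,.
\end{equation}

For an attractive or critical profile put $\kappa:=\sqrt{-\inf\sigma(T)}\geq0$. Let $\xi$ be the positive solution of
$$
  \xi''=(W+\kappa^2)\,\xi\,,\qquad \xi(-a)=1\,,\qquad
  \xi'=\mp\kappa\xi\quad\mbox{for }\pm t\geq a\,.
$$
The number $\kappa$ depends continuously on $W\in L^\infty$. So does $\xi$, in $C^1$ on compact intervals, because it solves an initial value problem at~$-a$. All functions below are real. For $\psi=\xi(t)\,w$ we have
\begin{equation}\label{ground}
  |\nabla\psi|^2+(W+\kappa^2)\,\psi^2=\xi^2|\nabla w|^2+(\xi\xi'w^2)'\,.
\end{equation}

The tensor $\hat L:=2MI-L$ satisfies $\tr(\hat LL)=2K$, and it is divergence-free by the Codazzi equations. Let $A$ be a linear combination of $I$ and $\hat L$ with constant coefficients, and let $e_1,e_2$ be an orthonormal tangent frame. Every smooth $Y:\Sigma\to\Real^3$, with tangential part $Y^\top$, then satisfies
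\begin{equation}\label{Codazzi}
  \sum_i\partial_iY\cdot Ae_i=\dive(AY^\top)-(Y\cdot n)\tr(AL)\,.
\end{equation}

By Huber's theorem~\cite{Huber}, a complete surface with $K\in L^1$ is conformally a closed surface $\overline\Sigma$ with finitely many points removed, and it satisfies the Cohn-Vossen inequality $\cK\leq2\pi\chi(\Sigma)$. Thus $\cK\leq2\pi$. Since points have zero capacity in $\overline\Sigma$, there are functions
\begin{equation}\label{cutoffs}
  \varphi_k\in C_0^\infty(\Sigma)\,,\qquad 0\leq\varphi_k\leq1\,,\qquad
  \int_\Sigma|\nabla\varphi_k|^2\to0\,,
\end{equation}
which equal $1$ on any given compact set for all large~$k$.

Our hypotheses give no control of the derivatives of the curvature. We therefore smooth the normal at unit scale.

\begin{Lemma}\label{L.normal}
There is a bounded smooth $N:\Sigma\to\Real^3$ with $N-\Delta_\Sigma N=n$. Put
$$
  F:=|N-n|^2+|\nabla N|^2\,,\qquad m:=-\sum_ie_i\cdot\partial_iN\,.
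$$
Then $F$ vanishes at infinity, and for all $\varphi\in C_0^\infty(\Sigma)$,
\begin{align}
  \int_\Sigma\varphi^2\big(|\nabla^2N|^2+m^2+|\nabla m|^2\big)
  &\leq C\int_\Sigma\big(\varphi^2F+|\nabla\varphi|^2\big)\,,\label{N1}\\
  \int_\Sigma\varphi^2F
  &\leq4\int_\Sigma\varphi^2Mm+C\int_\Sigma\big(|K|\varphi^2+|\nabla\varphi|^2\big)\,.\label{N2}
\end{align}
\end{Lemma}

\begin{proof}
Solve the equation with zero boundary values on an exhaustion of~$\Sigma$. The solutions satisfy $|N|\leq1$ by the maximum principle, so a subsequence converges to a global solution.

Let $p_k\to\infty$, and move $\Sigma$ rigidly so that $p_k=0$ and $n(p_k)=e_3$. Since $L$ vanishes at infinity, the moved surfaces contain graphs, over discs exhausting $\Real^2$, of functions tending to zero in $C^2_\mathrm{loc}$. By interior elliptic estimates, a subsequence of the moved fields $N$ converges in $C^1_\mathrm{loc}$ to a bounded solution of $N-\Delta N=e_3$ on~$\Real^2$. The only such solution is~$e_3$. Hence $F$ vanishes at infinity, and in particular it is bounded.

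For each component $f$ of $N$, Bochner's formula gives
$$
  \int\varphi^2|\nabla^2f|^2=\int\varphi^2\big((\Delta_\Sigma f)^2-K|\nabla f|^2\big)
  +2\int\varphi\big(\Delta_\Sigma f\,\nabla f\cdot\nabla\varphi-\nabla^2f(\nabla f,\nabla\varphi)\big)\,.
$$
Here $\Delta_\Sigma N=N-n$, and $K$ and $\nabla N$ are bounded. Also $|m|+|\nabla m|\leq C(|\nabla N|+|\nabla^2N|)$, because $L$ is bounded. The Schwarz inequality now yields~\eqref{N1}.

Testing $\Delta_\Sigma N=N-n$ with $\varphi^2(N-n)$ gives
$$
  \int\varphi^2F=\int\varphi^2\,\nabla N\cdot\nabla n+O\Big(\int|\varphi||\nabla\varphi|F\Big)\,.
$$
Since $\der n=-2MI+\hat L$, identity~\eqref{Codazzi} shows that
$$
  \nabla N\cdot\nabla n=2Mm+\dive(\hat LN^\top)-2K\,N\cdot n\,.
$$
We integrate the divergence by parts and use $|N^\top|\leq\sqrt F$. The result is
$$
  \int\varphi^2F\leq2\int\varphi^2Mm+C\int\big(|K|\varphi^2+|\varphi||\nabla\varphi|\sqrt F\big)\,,
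$$
which implies~\eqref{N2}.
\end{proof}

White~\cite{White} proved that $\int_\Sigma|L|^2<\infty$ implies $\cK\in4\pi\mathbb{Z}$. We need the same conclusion for the smoothed normal.

\begin{Lemma}\label{L.degree}
If $\int_\Sigma F<\infty$, then $\cK\in\{0,-4\pi,-8\pi,\dots\}$.
\end{Lemma}

\begin{proof}
Let $\eta:\Sigma\to[0,1]$ be smooth, equal to $1$ outside a compact set, and supported where $|N-n|\leq\frac12$. For $\tau\in[0,1]$ let $n_\tau$ be the unit vector in the direction of $n+\tau\eta(N-n)$. Denote the area form of $\Sphere^2$ by $\mathrm{vol}$.

The map $n_1$ is bounded and has finite Dirichlet energy. By conformal invariance it belongs to $H^1(\overline\Sigma;\Sphere^2)$. Smooth maps are dense in this space~\cite{SU}, so $\int n_1^*\mathrm{vol}\in4\pi\mathbb{Z}$.

The gradients of the maps $n_\tau$ are uniformly bounded. The homotopy formula therefore gives $n_1^*\mathrm{vol}-K\,\der\Sigma=\der\alpha$ with $|\alpha|\leq C|N-n|\in L^2(\Sigma)$. By~\eqref{cutoffs},
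$$
  \int\varphi_k\,\der\alpha=-\int\der\varphi_k\wedge\alpha\to0\,.
$$
Hence $\cK=\int n_1^*\mathrm{vol}\in4\pi\mathbb{Z}$. It remains to recall that $\cK\leq2\pi$.
\end{proof}

%-----------------------------%
\section{Locally deformed planes}\label{S.local}
%-----------------------------%

Let $\Sigma$ coincide with $\{x_3=0\}$ outside $[-R_0,R_0]^3$, with $n=e_3$ there. Fix $R>R_0+a$. Let $B:=(-R,R)^3$, and let $\Gamma$ be the union of its two horizontal faces. Outside $B$ we have $W(d(x))=W(x_3)$. Thus $H$ differs from $-\Delta+W(x_3)$ by a bounded potential of compact support, and
$$
  \sigma_\mathrm{ess}(H)=[E_1,\infty)\,.
$$

The pull-back of $\der x_1\wedge\der x_2$ under $\Phi(\cdot,t)$ is $n_3J\,\der\Sigma$. By Stokes' theorem its integral over $\Sigma\cap B$ is $4R^2$. The excess area of the parallel surface at distance $t$ is therefore
\begin{equation}\label{Steiner}
  P(t):=\int_{\Sigma\cap B}J\,\der\Sigma-4R^2=\int_\Sigma(1-n_3)\,J\,\der\Sigma
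  =\cA-2\cM t+\cK t^2\,,
\end{equation}
where $\cA:=P(0)$. If $\Sigma$ is not a plane, then $P>0$ on $[-a,a]$.

For an attractive or critical profile we define
$$
  q[\psi]:=\int_B\Big(|\nabla\psi|^2+\big(W(d)+\kappa^2\big)\psi^2\Big)+\kappa\int_\Gamma\psi^2\,,
  \qquad\psi\in H^1(B)\,.
$$
A form is called \emph{coercive} if it is bounded below by a positive multiple of $\|\psi\|^2_{H^1(B)}$.

\begin{Lemma}\label{L.box}
Let $W_0$ be attractive or critical, with form $q_0$ and solution~$\xi_0$.

\emph{(a)} If $q_0$ is coercive, then $H-E_1\geq c\,\chi_B$ with $c>0$ for all attractive $W$ close to $W_0$ in~$L^\infty$.

\emph{(b)} If $q_0[\psi_0]<0$ for some $\psi_0$ equal to $\xi_0(x_3)$ on $\partial B$, then all attractive $W$ close to $W_0$ bind.
\end{Lemma}

\begin{proof}
Let $W$ be attractive. We integrate~\eqref{ground}, with $t=x_3$, over the complement of~$B$. For $\psi\in H^1(\Real^3)$ this gives
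\begin{equation}\label{split}
  \int_{\Real^3}\Big(|\nabla\psi|^2+\big(W(d)-E_1\big)\psi^2\Big)
  =q[\psi]+\int_{\Real^3\setminus B}\xi(x_3)^2\,\Big|\nabla\frac{\psi}{\xi(x_3)}\Big|^2\,.
\end{equation}
As $W\to W_0$, the form $q$ tends to $q_0$ in the norm of bounded forms on $H^1(B)$. This proves~(a).

For~(b), the function $\psi:=\psi_0+\xi(x_3)-\xi_0(x_3)$ has $q[\psi]<0$ when $W$ is close to~$W_0$. Extend it outside $B$ by $\zeta(x_1,x_2)\,\xi(x_3)$, where $\zeta\in C_0^\infty(\Real^2)$ equals $1$ on $[-R,R]^2$. The last integral in~\eqref{split} is then $\|\xi\|_{L^2}^2\|\nabla\zeta\|^2_{L^2}$. A logarithmic cut-off makes it arbitrarily small.
\end{proof}

\begin{Lemma}\label{L.mean}
Let $b_\eps$ be uniformly bounded quadratic forms on $H^1(B)$ with $\liminf_{\eps\to0}b_\eps[1]>0$, and let $c>0$. Then $c\int_B|\nabla w|^2+\eps\,b_\eps[w]$ is coercive for all small $\eps>0$.
\end{Lemma}

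\begin{proof}
Write $w=\bar w+v$, where $\bar w$ is the mean of~$w$. By the Poincar\'e inequality the form is at least
$$
  c_1\|v\|_{H^1}^2+\eps\big(c_2\bar w^2-C|\bar w|\,\|v\|_{H^1}-C\|v\|_{H^1}^2\big)\,,
$$
with $c_1,c_2>0$. This is positive definite for small~$\eps$.
\end{proof}

The surfaces in Theorem~\ref{T.profiles}(ii) are dilates of a plane with a pocket attached by catenoidal necks.

\begin{Lemma}\label{L.pocket}
\emph{(a)} For every $\gamma>0$ there is a simply connected, rotationally symmetric, locally deformed plane~$S$, with the deformation inside a cube~$B$, such that $\int_B|\nabla v|^2+\gamma\int_SMv^2$ is coercive.

\emph{(b)} There is a constant $C_0$ such that, for every $g\geq0$, some locally deformed plane of genus $g$ has $\int_SM^2\leq C_0$.
\end{Lemma}

\begin{proof}
Write $x'=(x_1,x_2)$. Fix a smooth convex body of revolution $D\subset\{x_3\leq0\}$ whose boundary contains the unit disc of the plane $\{x_3=0\}$. Inside this disc choose $g+1$ disjoint closed discs of radius $2\delta$, with centres $y_0=0,y_1,\dots,y_g$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,\delta]$ and to $0$ near~$2\delta$. For small $r>0$ put
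$$
  h:=r\arcosh(\delta/r)\,,\qquad
  f(\varrho):=\chi(\varrho)\,r\arcosh(\varrho/r)+(1-\chi(\varrho))\,h\,.
$$
Take the plane $\{x_3=0\}$ and the boundary of $D_h:=D-2he_3$, and remove the $g+1$ discs from both. Join each pair of holes by the two graphs
$$
  x_3=-h\pm f(|x'-y_j|)\,,\qquad r\leq|x'-y_j|\leq2\delta\,.
$$
The result is a smooth embedded locally deformed plane $S$ of genus~$g$. For $g=0$ it is a surface of revolution.

The normal points into $D_h$, so $M\geq0$ on $\partial D_h$. Where $|x'-y_j|\leq\delta$ the neck is a catenoid, so $M=0$. On the transition annuli $f-h=O(r)$ in $C^2$,  so $M=O(r)$. For fixed $g$ we conclude that $\int_SM^2\to\int_{\partial D}M^2$ as $r\to0$. This proves~(b).

For~(a), let $g=0$ and fix a large cube~$B$. Since $\int_{\partial D}M>0$, the Poincar\'e and trace inequalities give
$$
  \int_B|\nabla v|^2+\gamma\int_{\partial D_h}Mv^2\geq c\,\|v\|^2_{H^1(B)}\,,
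$$
with $c>0$ independent of small~$h$. The two annuli change the left-hand side by at most $C\gamma r\|v\|^2_{H^1(B)}$. It suffices to take $r$ small.
\end{proof}

%-----------------------------%
\section{The proofs}\label{S.proofs}
%-----------------------------%

We begin with the weak-coupling criterion.

\begin{Theorem}\label{T.weak}
Let $\Sigma$ be a locally deformed plane and let $\int W<0$. Consider the profiles $\lambda W$ with $\lambda>0$ small. If $\int WP<0$, they bind. If $\int WP>0$, then $H-E_1\geq c_\lambda\chi_B$ with $c_\lambda>0$.
\end{Theorem}

\begin{proof}
The solution $\xi$ associated with $\lambda W$ tends to $1$ locally uniformly as $\lambda\to0$. By~\eqref{ground},
$$
  q[\xi(x_3)w]=\int_B\xi(x_3)^2|\nabla w|^2+\lambda\,b_\lambda[w]\,,\qquad
  b_\lambda[w]:=\int_B\big(W(d)-W(x_3)\big)\,\xi(x_3)^2w^2\,.
$$
By~\eqref{Steiner}, $b_\lambda[1]\to\int WP$. If the limit is negative, take $w=1$ and apply Lemma~\ref{L.box}(b). If it is positive, apply Lemmata~\ref{L.mean} and~\ref{L.box}(a).
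\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.surfaces} and Theorem~\ref{T.main}(ii)]
If $(\cK,\cM)\neq(0,0)$, then $1$ and $P$ are linearly independent. Hence some $W\in C_0^\infty((-a,a))$ satisfies
$$
  \int W<0<\int WP\,.
$$
If $\cK\neq0$, it can be chosen even. Theorem~\ref{T.weak} now gives both necessity statements of Theorem~\ref{T.surfaces}. It also gives Theorem~\ref{T.main}(ii): for $g\geq1$ take any locally deformed plane of genus~$g$, and for $g=0$ take a monotone radial bump and use~\eqref{bump}.

We turn to sufficiency. Let $d_a$ be the truncation of $d$ to $[-a,a]$. Fix a Lipschitz function $\phi\geq0$ on $\overline B$ that vanishes on $\Omega_a$ and equals $(|x_3|-a)_+$ on~$\partial B$. For any attractive profile, $\psi:=\xi(d_a)\,e^{-\kappa\phi}$ equals $\xi(x_3)$ on~$\partial B$. Put $Z:=\xi(a)^2+\xi(-a)^2$, so that $\int_{-a}^a(\xi\xi')'=-\kappa Z$.

The layer contributes $\int_{-a}^a(\xi\xi')'(4R^2+P)$ to $q[\psi]$. The faces contribute at most $4R^2\kappa Z$. The rest of $B$ contributes at most $C\kappa^2Z$, with $C$ independent of the profile. Therefore
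$$
  q[\psi]\leq\int_{-a}^a(\xi\xi')'P\,\der t+C\kappa^2Z\,.
$$
The integral equals $-\kappa Z\cA$ if $\cK=\cM=0$. It has the same value if $\cK=0$ and $W$ is even, because $(\xi\xi')'$ is then even. Since $\cA>0$, Lemma~\ref{L.box}(b) gives binding for $\kappa<\cA/C$.
\end{proof}

\begin{Remark}\label{R.barrier}
Let $\int W<0$, and let $t_W:=\int tW/\int W$ be the barycentre of the profile. In genus zero $P$ is affine, so $\int WP=P(t_W)\int W$. If $|t_W|\leq a$, every non-planar locally deformed plane of genus zero therefore binds at weak coupling.

This condition is sharp. Suppose $t_W>a$, the case $t_W<-a$ being its mirror image, and choose $\rho\in(a,t_W)$. Take a plane with a smoothly rounded cylindrical pit of radius larger than~$\rho$, dilated so that $3a$ is admissible. Insert into the cylinder a piece whose radius decreases to~$\rho$, stays equal to $\rho$ for a length~$\Lambda$, and then returns. Since $\rho>a$, the half-width $a$ remains admissible if the radius varies slowly enough. Then $P(t)=P_0(t)+2\pi\Lambda(\rho-t)$ with $P_0$ independent of~$\Lambda$, so $P(t_W)<0$ for large~$\Lambda$.

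A sufficiently narrow well of unit mass next to $t=a$, together with a barrier of mass $\eps$ around $t=0$, has $t_W>a$. Thus an arbitrarily small relative barrier can destroy binding.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{T.profiles}]
We write $\xi$ and $q$ for $\xi_0$ and~$q_0$. Now $\kappa=0$, and $\xi$ is constant on each side of $(-a,a)$. By~\eqref{ground} and an integration by parts along the normals,
\begin{equation}\label{critical}
  q[\xi(d)w]=\int_B\xi(d)^2|\nabla w|^2
  +\int_\Sigma\int_{-a}^a(\xi^2)'\,(M-Kt)\,w^2\,\der t\,\der\Sigma\,.
\end{equation}

\noindent\fbox{$\xi(a)=1$, $\mu\geq0$}
For $w=1$ the value of~\eqref{critical} is $\mu\cK\leq0$. The function $(\xi^2)'(M-Kt)$ is not identically zero, because $W_0\neq0$ and $\Sigma$ is not a plane. Hence the first variation at $w=1$ is non-zero in some direction from $C_0^\infty(B)$. A small step in that direction, with the appropriate sign, makes $q$ negative. Lemma~\ref{L.box}(b) proves~(i).

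\medskip
For~(ii) we take $\Sigma=\eps^{-1}S$, where $S$ is a fixed locally deformed plane whose deformation lies inside a cube~$B$. For small $\eps$ the half-width $a$ is admissible, and we may use the cube $\eps^{-1}B$ for~$\Sigma$. Put $w(x)=v(\eps x)$ and $v_t(p):=v(p+\eps t\,n(p))$. With all geometric quantities now referring to~$S$, the expression~\eqref{critical} multiplied by $\eps$ becomes
\begin{equation}\label{scaled}
  q_\eps[v]:=\int_B\xi(d/\eps)^2|\nabla v|^2
  +\int_S\int_{-a}^a(\xi^2)'\,(M-\eps Kt)\,v_t^2\,\der t\,\der S\,.
\end{equation}
By Lemma~\ref{L.box}(a) it suffices to make $q_\eps$ coercive. On the compact curved part of $S$ we have, uniformly in $|t|\leq a$, the trace estimates
\begin{equation}\label{trace}
  \|v_t\|_{L^2}\leq C\|v\|_{H^1(B)}\,,\qquad
  \|v_t-v_0\|_{L^2}\leq C\eps^{1/2}\|v\|_{H^1(B)}\,.
\end{equation}
Let $\xi_*:=\min\xi>0$.

\medskip\noindent\fbox{$\xi(a)\neq1$}
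By~\eqref{trace},
$$
  q_\eps[v]\geq\xi_*^2\int_B|\nabla v|^2+\big(\xi(a)^2-1\big)\int_SMv^2-C\eps^{1/2}\|v\|^2_{H^1(B)}\,.
$$
If $\xi(a)>1$, take $S$ from Lemma~\ref{L.pocket}(a) with $\gamma=|\xi(a)^2-1|/\xi_*^2$. If $\xi(a)<1$, take its mirror image in $\{x_3=0\}$, for which $M$ changes sign. In either case $q_\eps$ is coercive for small~$\eps$.

\medskip\noindent\fbox{$\xi(a)=1$, $\mu<0$}
Write $(\xi^2)'=(\xi^2-1)'$ and integrate by parts. With $z:=n(p)\cdot\nabla v(p+\eps t\,n(p))$, the second term of~\eqref{scaled} becomes
$$
  \eps\int_S\int_{-a}^a(\xi^2-1)\big(Kv_t^2-2(M-\eps Kt)\,v_tz\big)\,\der t\,\der S\,.
$$
Half of the first term of~\eqref{scaled} is at least $\frac\eps2\int_{S\cap B}\int_{-a}^a\xi^2z^2J(p,\eps t)\,\der t\,\der S$. Completing the square in~$z$, we obtain $q_\eps[v]\geq\frac12\xi_*^2\int_B|\nabla v|^2+\eps\,b_\eps[v]$, where
$$
  b_\eps[v]:=\int_S\int_{-a}^a\left((\xi^2-1)K
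  -2\,(\xi-\xi^{-1})^2\,\frac{(M-\eps Kt)^2}{J(p,\eps t)}\right)v_t^2\,\der t\,\der S\,.
$$
These forms are uniformly bounded by~\eqref{trace}. If $S$ has genus~$g$, then
$$
  \lim_{\eps\to0}b_\eps[1]=4\pi g\,|\mu|-2\int_{-a}^a(\xi-\xi^{-1})^2\,\der t\,\int_SM^2\,.
$$
For the surfaces of Lemma~\ref{L.pocket}(b) with $g$ large, this limit is positive. Lemma~\ref{L.mean} completes the proof.
\end{proof}

We now return to a general surface satisfying \eqref{A.width} and \eqref{A.surface}, with an attractive profile. The difficulty is that $c_\pm$ may diverge arbitrarily slowly. Cutting a trial function off before the cut-locus can then produce a non-integrable error. Continuing it further brings it into contact with the barriers of other sheets. The following lemma allows us to ignore those sheets.

\begin{Lemma}\label{L.super}
Suppose that $H$ has finitely many eigenvalues below~$E_1$. Then there are numbers $R_1>0$ and $b>a$, and positive functions $u,\tilde u\in C^1\cap H^2_\mathrm{loc}$ on $\{|x|>R_1\}$, such that
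$$
  \big(-\Delta+W(d)+\kappa^2\big)u=0\,,\qquad
  (-\Delta+\kappa^2)\,\tilde u\geq0\,,\qquad
  \tilde u=u\ \mbox{ where }|d|\geq b\,.
$$
\end{Lemma}

\begin{proof}
The form of $H-E_1$ is non-negative on functions supported outside some ball. Otherwise it would be negative on infinitely many functions with disjoint compact supports, and there would be infinitely many eigenvalues. By the Allegretto--Piepenbrink theorem~\cite{Agmon}, non-negativity of the form on a domain gives a positive solution there. This is~$u$.

We claim that, uniformly for $t$ in bounded sets,
\begin{equation}\label{limit}
  \partial_t\log u(\Phi(p,t))\to\xi'(t)/\xi(t)\qquad\mbox{as }|p|\to\infty\,.
\end{equation}
Take $p_k\to\infty$, and move $\Sigma$ rigidly so that $p_k=0$ and $n(p_k)=e_3$. The moved surface lies between two balls tangent at the origin whose radii diverge. Its signed distance $d_k$ thus tends to $x_3$ locally uniformly. Approximating $W$ in $L^1$ by continuous functions and using the local area bound, we obtain $W(d_k)\to W(x_3)$ in $L^1_\mathrm{loc}$.

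Normalise the moved solutions to equal $1$ at the origin. By the Harnack inequality and elliptic estimates, a subsequence converges in $C^1_\mathrm{loc}$ to a positive solution $u_\infty$ of the planar equation on~$\Real^3$. The function $v:=\log(u_\infty/\xi(x_3))$ satisfies $-\dive(\xi^2\nabla v)=\xi^2|\nabla v|^2$. Testing with $\zeta^2$ gives
$$
  \int\xi^2\zeta^2|\nabla v|^2\leq4\int\xi^2|\nabla\zeta|^2\,,\qquad\zeta\in C_0^\infty(\Real^3)\,.
$$
Since $\xi\in L^2(\Real)$, we can remove the cut-off in $x_3$ and then use logarithmic cut-offs in $(x_1,x_2)$. Hence $v$ is constant, which proves~\eqref{limit}.

Write $\xi(t)=C_\pm e^{\mp\kappa t}$ for $\pm t\geq a$. Choose $b>a$ with $e^{-2\kappa b}<C_+/C_-<e^{2\kappa b}$. There are $C>0$ and $\gamma\in\Real$ such that $\beta(t):=Ce^{\gamma t}\chi_{(-b,b)}(t)$ has the moments $\int\beta\,e^{\pm\kappa t}=2\kappa C_\pm$. Indeed, the ratio of the two moments runs through $(e^{-2\kappa b},e^{2\kappa b})$ as $\gamma$ varies. The function
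$$
  \tilde\xi(t):=\frac1{2\kappa}\int e^{-\kappa|t-s|}\beta(s)\,\der s
$$
is positive, solves $-\tilde\xi''+\kappa^2\tilde\xi=\beta$, and equals $\xi$ for $|t|\geq b$.

Put $\vartheta:=\tilde\xi/\xi$ and $\tilde u:=\vartheta(d)\,u$. Far from the origin, $d$ is smooth on $\{|d|<b+1\}$ and $\Delta d\to0$ there. Where $|d|>b$ we have $\tilde u=u$ and $(-\Delta+\kappa^2)\tilde u=0$. Where $|d|<b$, the limit~\eqref{limit} gives
$$
  \frac{(-\Delta+\kappa^2)\,\tilde u}{u}
  =-\vartheta W-\vartheta''-\vartheta'\,(2\,\partial_t\log u+\Delta d)
  =\frac{\beta}{\xi}+o(1)\qquad\mbox{as }|x|\to\infty\,.
$$
Since $\beta/\xi$ has a positive lower bound on $(-b,b)$, it suffices to take $R_1$ large.
\end{proof}

\begin{Theorem}\label{T.finite}
Assume \eqref{A.width}--\eqref{A.attractive}. If $H$ has finitely many eigenvalues below~$E_1$, then $\int_\Sigma F<\infty$.
\end{Theorem}

\begin{proof}
Take $R_1$ and $b$ from Lemma~\ref{L.super}, and let $\ell>b$ be a number to be fixed at the end. The constants below, including those in $O(\cdot)$, do not depend on~$\ell$. Far from the origin put
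$$
  \nu:=N/|N|\,,\qquad\omega:=10\,\big(|\nabla\nu|+|p|^{-1}\big)\,.
$$
Let $\Sigma_\ell$ be the part of $\Sigma$ outside a closed ball so large that on $\Sigma_\ell$
$$
  c_\pm>10\,\ell\,,\qquad|p|>2(R_1+\ell)\,,\qquad|N-n|\leq\tfrac1{20}\,,\qquad\omega\leq1\,.
$$
There we have $\ell\|L\|\leq\frac1{10}$, and
\begin{equation}\label{nu}
  |\nu-n|^2+|\nabla\nu|^2\leq CF\,,\qquad
  \omega^4+|\nabla\omega|^2\leq C\big(F+|\nabla^2N|^2+|p|^{-4}\big)\,.
\end{equation}

\medskip\noindent\fbox{Coordinates}
On $U:=\{(p,t):p\in\Sigma_\ell,\ |t|<\ell+2/\omega(p)\}$ define $\Psi:=\Phi$ for $|t|\leq\ell$, and
$$
  \Psi\big(p,\pm(\ell+s)\big):=\Phi(p,\pm\ell)\pm s\,\nu(p)\qquad\mbox{for }s\geq0\,.
$$
The differential of $\Psi$ differs from the isometry $(e_1,e_2,\partial_t)\mapsto(e_1,e_2,n)$ by at most $\frac1{10}+\frac15+\frac1{10}$ in norm. Hence $\Psi$ is locally bi-Lipschitz, although it need not be injective. Its image lies in $\{|x|>R_1\}$. We equip $U$ with the pull-back of the Euclidean metric.

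Let $\hat u$ equal $u\circ\Psi$ for $|t|<\ell$ and $\tilde u\circ\Psi$ for $|t|>b$. The two definitions agree on the overlap, because $d\circ\Psi=t$ there. By Lemma~\ref{L.super}, $\hat u$ is a positive weak supersolution of $-\Delta+W(t)+\kappa^2$ on~$U$. Testing with $\psi^2/\hat u$ gives
\begin{equation}\label{positive}
  Q[\psi]:=\int_U\Big(|\nabla\psi|^2+\big(W(t)+\kappa^2\big)\psi^2\Big)\geq0
\end{equation}
for every Lipschitz $\psi$ with compact support in~$U$.

Since $\xi$ is not constant on $(-a,a)$, we can fix $\theta\in C_0^\infty((-a,a))$ with $\int\xi^2\theta'=1$. Fix also a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $\varphi\in C_0^\infty(\Sigma_\ell)$ and $0<\eps\leq1$ we use $\psi:=\xi(t)\,w$ with
$$
  w(p,t):=
  \begin{cases}
    \varphi(p)\,\big(1+\eps\,\theta(t)\,m(p)\big) & \mbox{if }|t|\leq\ell\,,\\
    \varphi(p)\,\chi\big((|t|-\ell)\,\omega(p)\big) & \mbox{if }|t|\geq\ell\,.
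  \end{cases}
$$
We abbreviate
$$
  \mathcal{F}:=\int_\Sigma\varphi^2F\,,\qquad
  \mathcal{R}:=\int_\Sigma\Big(|\nabla\varphi|^2+\big(|K|+|p|^{-4}\big)\varphi^2\Big)\,,\qquad
  \mathcal{B}_\pm:=\int_\Sigma\varphi^2\,\big(\kappa J\pm\tfrac12J'\big)(p,\pm\ell)\,.
$$

\medskip\noindent\fbox{$|t|<\ell$}
We use~\eqref{ground} and integrate by parts twice in~$t$, recalling that $J''=2K$. The contribution of this region to $Q[\psi]$ is
$$
  Q_0=\int_\Sigma\int_{-\ell}^\ell\xi^2\big(|\nabla w|^2J+Kw^2+J'ww'\big)\,\der t\,\der\Sigma
  -\sum_\pm\xi(\pm\ell)^2\,\mathcal{B}_\pm\,.
$$
Here $J'ww'=(-2M+2Kt)\,\varphi^2(\eps\theta'm+\eps^2\theta\theta'm^2)$. The functions $m$ and $M$ are bounded, and $\xi\in L^2(\Real)$. The double integral is therefore at most
$$
  -2\eps\int_\Sigma\varphi^2Mm+C\eps^2\int_\Sigma\varphi^2\big(m^2+|\nabla m|^2\big)+C\mathcal{R}\,.
$$
By Lemma~\ref{L.normal} this is at most $(-\frac\eps2+C\eps^2)\mathcal{F}+C\mathcal{R}$. Fixing $\eps$ small, we obtain a constant $c_0>0$, independent of~$\ell$, with
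\begin{equation}\label{core}
  Q_0\leq-c_0\mathcal{F}+C\mathcal{R}-\sum_\pm\xi(\pm\ell)^2\,\mathcal{B}_\pm\,.
\end{equation}

\medskip\noindent\fbox{$|t|>\ell$}
Consider $t=\ell+s$, and put $X:=\Phi(\cdot,\ell)$. Here $\psi=\xi(\ell)f$ with $f:=\varphi\,e^{-\kappa s}\chi(s\omega)$. The metric is uniformly equivalent to the product metric. Its $ss$ entry is~$1$. Since $|\nu|=1$ and $n\cdot\partial_iX=0$, its mixed entries are $(\nu-n)\cdot\partial_iX=O(\sqrt F)$. Consequently,
$$
  |\nabla f|^2\leq(1+CF)(\partial_sf)^2+C|\nabla_pf|^2\,.
$$
The volume density is a polynomial in $s$ with bounded coefficients:
$$
  \det(\partial_1X+s\,\partial_1\nu,\ \partial_2X+s\,\partial_2\nu,\ \nu)=j_0+j_1s+j_2s^2\,.
$$

We have $|\nabla_pf|^2\leq Ce^{-2\kappa s}(|\nabla\varphi|^2+s^2\varphi^2|\nabla\omega|^2)$. By \eqref{nu} and~\eqref{N1}, the terms $F(\partial_sf)^2$ and $|\nabla_pf|^2$ thus integrate to at most $C(\mathcal{F}+\mathcal{R})$. In the main term $(\partial_sf)^2+\kappa^2f^2$, we replace $\chi$ by $1$ and integrate the polynomial density over all $s>0$. The error at the point $p$ is at most
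$$
  C\varphi^2\int_{1/(2\omega)}^\infty(1+s^2)\,e^{-2\kappa s}\,\der s\leq C\varphi^2\omega^4\,,
$$
and its integral is again at most $C(\mathcal{F}+\mathcal{R})$. The contribution $Q_+$ of this region therefore satisfies
\begin{equation}\label{tail0}
  \frac{Q_+}{\xi(\ell)^2}\leq\int_\Sigma\varphi^2\Big(\kappa j_0+\frac{j_1}2+\frac{j_2}{2\kappa}\Big)+C(\mathcal{F}+\mathcal{R})\,.
\end{equation}

Now $j_0=(\nu\cdot n)\,J(p,\ell)\leq J(p,\ell)$ and $|j_2|\leq CF$. In $j_1$ we replace the last column $\nu$ by~$n$, at the cost $O(|\nu-n||\nabla\nu|)=O(F)$. Put $A:=I-\ell\hat L$. This is the cofactor tensor of $I-\ell L$, and $\tr(AL)=-J'(p,\ell)$. By~\eqref{Codazzi},
$$
  j_1=\sum_i\partial_i\nu\cdot Ae_i+O(F)=\dive(A\nu^\top)+(\nu\cdot n)\,J'(p,\ell)+O(F)\,.
$$
We have $\nu\cdot n=1+O(F)$, $|\nu^\top|\leq C\sqrt F$ and $\|A\|\leq2$. Integrating the divergence by parts, we find
$$
  \int_\Sigma\varphi^2j_1\leq\int_\Sigma\varphi^2J'(p,\ell)+C(\mathcal{F}+\mathcal{R})\,.
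$$
The region $t<-\ell$ is treated in the same way, after changing the signs of $n$, $N$ and~$t$. From~\eqref{tail0} we obtain
\begin{equation}\label{tail}
  Q_\pm\leq\xi(\pm\ell)^2\big(\mathcal{B}_\pm+C\mathcal{F}+C\mathcal{R}\big)\,.
\end{equation}

\medskip\noindent\fbox{Conclusion}
The terms $\mathcal{B}_\pm$ cancel in the sum of \eqref{core} and~\eqref{tail}. We fix $\ell$ so large that $C\big(\xi(\ell)^2+\xi(-\ell)^2\big)\leq c_0/2$. Then~\eqref{positive} gives
$$
  \int_\Sigma\varphi^2F\leq C\int_\Sigma\Big(|\nabla\varphi|^2+\big(|K|+|p|^{-4}\big)\varphi^2\Big)\,,
  \qquad\varphi\in C_0^\infty(\Sigma_\ell)\,.
$$
Take $\varphi=\eta\varphi_k$, where $\varphi_k$ is as in~\eqref{cutoffs} and $\eta$ is a fixed smooth function, supported in $\Sigma_\ell$ and equal to $1$ outside a compact set. The right-hand side stays bounded by \eqref{A.surface} and~\eqref{growth}. Letting $k\to\infty$ proves the theorem.
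\end{proof}

Theorem~\ref{T.main}(i) follows at once. If there were only finitely many eigenvalues below~$E_1$, then Theorem~\ref{T.finite} and Lemma~\ref{L.degree} would give $\cK\in\{0,-4\pi,-8\pi,\dots\}$.

\end{document}
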